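# Real numbers with prescribed compressibility and digit statistics in every base

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nandakumar and Pulari showed that the finite-state dimensions of a real number in multiplicatively independent bases can be arbitrary rationals in $(0,1]$. We show that the entire digit statistics can be prescribed. In each base $b$ that is not a perfect power, choose a stationary digit distribution of normalized entropy $h_b$. If $\Delta=\sum_b(1-h_b)\le1$, then some real number is generic for all of them. Such numbers form a set of Hausdorff dimension at least $1-\Delta$, with equality for ergodic distributions. A version for oscillating statistics shows that finite-state dimensions can be arbitrary reals in $[0,1]$, gives the exact dimension of their level sets, and prescribes strong dimensions at the same time.

## 1. Introduction

Let $\mathcal B=\{2,3,5,6,7,10,\dots\}$ be the set of integers $\ge2$ that are not perfect powers. Its elements are pairwise multiplicatively independent, and every base is a power of one of them.

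Let $H_{b,r}(x,n)$ be the Shannon entropy, divided by $r\log b$, of the frequencies of words of length $r$ among the first $n$ base-$b$ digits of $x$. The *finite-state dimension* and *finite-state strong dimension* are
$$\dim^b(x)=\inf_r\liminf_{n}H_{b,r}(x,n),\qquad \operatorname{Dim}^b(x)=\inf_r\limsup_{n}H_{b,r}(x,n).$$
They are the optimal lower and upper compression ratios of lossless finite-state compressors [1, 5, 9, 17]. Neither changes when $b$ is replaced by a power of $b$, so we only consider $b\in\mathcal B$.

### Previous results

Answering a question of Lutz and Mayordomo [16], Nandakumar and Pulari [20] constructed, for any rationals $q_b\in(0,1]$, a number with $\dim^b(x)=q_b$ for all $b\in\mathcal B$. Their number has strong dimension $1$, and they note that controlling strong dimension may need new techniques. I know of no later improvement of their theorem. The closest other results are the following.

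* Schmidt [22], Pollington [21], and Becher, Bugeaud and Slaman [4] prescribe the bases in which a number is normal, or simply normal. They do not prescribe the statistics in the remaining bases.
* Colebrook [7] prescribes the set of limiting statistics in one base and computes the Hausdorff dimension.
* By Host [15] and Hochman–Shmerkin [14], typical points of an ergodic measure of positive entropy in one base are normal in all independent bases. In zero entropy, Hochman [13] obtains dense orbits. Becher, Bugeaud and Lew Deveali [3] construct numbers of subexponential block complexity in one base that are normal in all independent bases. In these results only one base is constrained.
* Akhunzhanov (see [3]) and Temur [24] construct irrationals whose block complexity is not maximal in any base. This bounds the strong dimensions but does not determine them.
* Shmerkin [23] and Wu [25], for two bases, and Corso and Shmerkin [8], for finitely many, bound from above the dimension of an intersection of closed invariant sets.

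### New results

Write $\dim_H$ and $\dim_P$ for Hausdorff and packing dimension. All sets of numbers below are subsets of $[0,1)$.

**Theorem A.**

1. *For arbitrary reals $s_b\in[0,1]$, the set $\{x:\dim^b(x)=s_b\text{ for all }b\in\mathcal B\}$ is uncountable. It has Hausdorff dimension $\inf_b s_b$ and packing dimension $1$.*
2. *Let $0\le s_b\le S_b\le1$, and put*
$$d^*=1-\sum_{b\in\mathcal B}(1-S_b),\qquad d_*=d^*-\sup_b\,(S_b-s_b).$$
*If $d_*\ge0$, then $\{x:\dim^b(x)=s_b\text{ and }\operatorname{Dim}^b(x)=S_b\text{ for all }b\in\mathcal B\}$ is uncountable. It has Hausdorff dimension at least $d_*$ and packing dimension at least $d^*$.*
3. *If the prescribed sequences are uniformly computable, these sets contain computable numbers.*

Theorem A follows from a theorem on digit statistics. Let $\Sigma_b=\{0,\dots,b-1\}$ and let $\sigma$ be the shift. Let $x^{(b)}\in\Sigma_b^{\mathbb N}$ be the expansion of the fractional part $\{x\}$, taken to be terminating if there is a choice.

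For integers $0\le n<n'$, the *window* $[n,n']$ in base $b$ is the set of positions $p$ with
$$\lfloor n\log_b2\rfloor<p\le\lfloor n'\log_b2\rfloor .$$
These are the digits between precisions $2^{-n}$ and $2^{-n'}$. Let $E_b(x;n,n')$ be the average, over the window, of the point masses at $\sigma^{p-1}x^{(b)}$. For an empty window use the uniform measure. Put $E=(E_b)_{b\in\mathcal B}$.

Tuples of probability measures form a compact space with the metric
$$\|\mu-\mu'\|=\sum_{b\in\mathcal B}\sum_{r\ge1}2^{-b-r}\max_{w\in\Sigma_b^r}|\mu_b[w]-\mu'_b[w]|\le\tfrac12 .$$
Let $\mathcal M$ be the set of tuples of shift-invariant probability measures. The set $V(x)$ of limit points of $E(x;0,n)$ is a nonempty compact connected subset of $\mathcal M$. Write $h(\nu_b)\in[0,1]$ for the entropy of $\nu_b$ divided by $\log b$, and put
$$\Delta(\nu)=\sum_{b\in\mathcal B}\bigl(1-h(\nu_b)\bigr),\qquad G(V)=\{x:V(x)=V\}.$$

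**Theorem B.** *Let $V\subset\mathcal M$ be nonempty, compact and connected, with $\Delta\le1$ on $V$. Then $G(V)$ is uncountable, and*
$$\dim_HG(V)\ge1-\sup_V\Delta,\qquad \dim_PG(V)\ge1-\inf_V\Delta .$$

Call a tuple *ergodic* if all its coordinates are ergodic, and write $t_+=\max(t,0)$.

**Theorem C.** *Let $\mathcal M_d$ be the set of ergodic tuples with $\Delta\ge d$. Then*
$$\dim_H\{x:V(x)\cap\mathcal M_d\ne\emptyset\}\le(1-d)_+,\qquad \dim_P\{x:V(x)\subset\mathcal M_d\}\le(1-d)_+ .$$
*In particular, both bounds in Theorem B are equalities when $V$ consists of ergodic tuples.*

Thus the common generic points of any ergodic tuple $\nu$ form a set of dimension exactly $(1-\Delta(\nu))_+$. For example, there are numbers that are generic for the $(\frac14,\frac34)$ Bernoulli measure in base 2, generic for the Cantor measure in base 3, and normal in every other base of $\mathcal B$. They form a set of dimension $0.442\ldots$

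**What remains open.** The paper [20] asks whether $\operatorname{Dim}^b(x)$ can equal the same $s\in(0,1)$ in *all* bases. I do not settle this. Theorem A gives $\dim^b(x)=\operatorname{Dim}^b(x)=s$ in any $k$ given bases when $s\ge1-1/k$. Theorem C shows that examples for all bases, if their limiting statistics are ergodic, lie in a set of packing dimension zero.

### Method

Following Furstenberg [11], we view a small interval of numbers as a line segment in a torus with one coordinate per base. As we zoom in, the slope is driven by a rotation. The one deep result we use is the restricted projection estimate of Gan, Guo and Wang [12]. Corso and Shmerkin [8] suggested that such estimates might apply to intersections in several bases.

Section 3 separates slope from digits using the zero entropy of the rotation, in the spirit of Wu [25], Yu [26] and Austin [2]. This gives an upper bound on branching.

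The main new step, in Section 4, turns that upper bound into an existence theorem. By concentration of measure, all but exponentially few positions of the segment admit many continuations with the desired digits. The upper bound then shows that a branching construction rarely visits the exceptional positions. The idea of returning to a set of good positions goes back to Moreira and Yoccoz [19], who achieve it by a different mechanism.

## 2. A tube estimate

From now on $\log=\log_2$. Dyadic intervals and cubes are half-open, and *generation $n$* means side $2^{-n}$. Let $I_n(x)$ be the interval of generation $n$ containing $x$.

Fix $k\ge2$, and let $b_1=2<b_2<\dots<b_k$ be the first $k$ elements of $\mathcal B$. Constants $C$ may change from line to line. They may depend on $k$ and other fixed parameters, but never on the scale.

Put $\omega_i=\log_{b_i}2$ and $z_n=n\omega\in\mathbb T^k$. Let $Z$ be the closure of $\{z_n\}$, a compact group, and let $\mathfrak m$ be its Haar probability measure. Rotation by $\omega$ on $Z$ is uniquely ergodic and has zero entropy. The first coordinate vanishes on $Z$. Every other coordinate is uniformly distributed under $\mathfrak m$, because $\omega_i$ is irrational for $i\ge2$. Define
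$$\lambda(z)=\bigl(b_i^{-\{z^{(i)}\}}\bigr)_{i\le k},\qquad \Theta_n(x)=\bigl(\{b_i^{\lfloor n\omega_i\rfloor}x\}\bigr)_{i\le k}\in[0,1)^k ,$$
where $z^{(i)}$ is the $i$-th coordinate of $z$. The map $\lambda$ is continuous on $Z$ outside a closed null set, and
$$\Theta_n(x+2^{-n}u)\equiv\Theta_n(x)+u\,\lambda(z_n)\pmod{\mathbb Z^k}.\tag{1}$$

For $F\subset[0,1)^k$, let $|F|_M$ be the number of cubes of generation $M$ that meet $F$. Put
$$K_M(F)=\max_{0\le g\le M}\ \max_{Q\text{ of generation }g}2^{-(k-1)(M-g)}\,|F\cap Q|_M .$$
This quantity is monotone and subadditive in $F$. For finite $F$, a constant $A\ge1$ and $\delta=2^{-M}$, put
$$t_F(y,\lambda)=\#\{y'\in F:\operatorname{dist}(y'-y,\mathbb R\lambda)\le A\delta\}.$$

**Lemma 1.** *Given $A\ge1$ and $\eta>0$, there is $c>0$ such that the following holds for all large $M$. If $F\subset[0,1)^k$ has at most one point in each cube of generation $M$, then*
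$$\sum_{y\in F}\mathfrak m\{z:t_F(y,\lambda(z))\ge K_M(F)\delta^{-\eta}\}\le\delta^c\,\#F .$$

We use the case $n=k$, $m=k-1$ of [12, Theorem 2.1]. That paper treats smooth non-degenerate curves. It writes the proof for the moment curve and notes that the general case is essentially the same.

**Theorem (Gan–Guo–Wang).** *Let $\Gamma:[-1,1]\to\mathbb R^k$ be smooth with $\det(\Gamma',\dots,\Gamma^{(k)})\ne0$. For each $v\in\delta\mathbb Z\cap[-1,1]$, tile $\mathbb R^k$ by $\delta\times\dots\times\delta\times1$ boxes whose long side is orthogonal to $\Gamma'(v),\dots,\Gamma^{(k-1)}(v)$. Let $\varepsilon>0$ and $0<s<k-1$. Let $\mu$ be a nonzero measure on the unit ball with $\mu(B(y,r))\le c_\mu r^s$ for all $y,r$. If a family $\mathbb W$ of these boxes covers each point of $\operatorname{supp}\mu$ at least $\delta^{\varepsilon-1}$ times, then*
$$\#\mathbb W\ge C^{-1}\mu(\mathbb R^k)\,c_\mu^{-1}\,\delta^{-1-s+C_k\sqrt\varepsilon}.$$
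*Here $C_k$ depends only on $k$, and $C$ is independent of $\delta$, $\mu$ and $\mathbb W$.*

*Proof of Lemma 1.* Assume $\eta<1$ and $F\neq\emptyset$, and write $K=K_M(F)$.

*Reduction to a curve.* The identity component of $Z$ is a subtorus that projects onto each of the coordinates $2,\dots,k$. Its Lie algebra is spanned by integer vectors. It therefore contains some $a\in\mathbb Z^k$ with $a_1=0$ and $a_i\ne0$ for all $i\ge2$. By multiplicative independence, the numbers $\kappa_i=a_i\ln b_i$ are distinct. Put $\gamma(v)=(e^{-\kappa_iv})_i$.

For each $z$, the interval $[0,1]$ splits into boundedly many intervals on which $\lambda(z+va)=D\gamma(v)$. Here $D$ is a constant diagonal matrix with entries in $[C^{-1},C]$. By invariance of $\mathfrak m$ and Fubini's theorem, it suffices to prove for each such $D$ that
$$\sum_{y\in F}\operatorname{Leb}\{v\in[0,1]:t_F(y,D\gamma(v))\ge K\delta^{-\eta}\}\le C\delta^{c'}\#F ,\tag{2}$$
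where $C$ and $c'>0$ do not depend on $D$ or $F$.

Let $w_i=\prod_{j\ne i}(\kappa_i-\kappa_j)^{-1}$, and choose $\Gamma$ with $\Gamma'(v)=(w_ie^{\kappa_iv})_i$. Vandermonde's determinant shows that $\Gamma$ is non-degenerate. Since $\sum_iw_i\kappa_i^r=0$ for $0\le r\le k-2$, the boxes with parameter $v$ have direction $\gamma(v)$.

*Proof of (2).* Put $\tilde y=\rho D^{-1}y$, with a constant $\rho>0$ so small that the image $\tilde F$ of $F$ lies in $B(0,\frac12)$. A ball of radius $r\ge\delta$ contains at most $CK(r/\delta)^{k-1}$ points of $\tilde F$.

Let $C'$ be a large constant. Let $\mathbb W$ consist of the boxes that meet the unit ball and whose axis, extended to a line, passes within $C'\delta$ of at least $K\delta^{-\eta}$ points of $\tilde F$. In each direction, a point is counted for boundedly many boxes. Hence
$$\#\mathbb W\le C\delta^{-1+\eta}\,\#F/K .$$

Let $F'$ be the set of $y$ whose term in (2) is at least $\delta^\varepsilon$. Rounding $v$ down to $\delta\mathbb Z$ shows that $\mathbb W$ covers each point of the closed ball $B(\tilde y,\delta)$, for $y\in F'$, at least $\delta^{\varepsilon-1}$ times. If $F'\ne\emptyset$, let $\mu$ be the sum of the uniform probability measures on these balls. We may take $c_\mu=CK\delta^{-(k-1)}$ for any $s<k-1$.

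Choose $s=k-1-\eta/4$ and $C_k\sqrt\varepsilon=\eta/4$. The theorem gives $\#\mathbb W\ge C^{-1}\delta^{-1+\eta/2}\#F'/K$, so $\#F'\le C\delta^{\eta/2}\#F$. The sum in (2) is thus at most $(\delta^\varepsilon+C\delta^{\eta/2})\#F$. ∎

## 3. An upper bound on branching

A *sampling sequence* is a sequence $(\mu_q,n_q,T_q)$, where $\mu_q$ is a probability measure on $[0,1)$, and $n_q\ge0$ and $T_q\to\infty$ are integers. Under $\mathbb P_q$, choose $x$ according to $\mu_q$ and, independently, an integer $n$ uniformly in $[n_q,n_q+T_q)$. Put
$$f_M=\log\frac{\mu_q(I_n(x))}{\mu_q(I_{n+M}(x))}.$$

**Proposition 2.** *Every sampling sequence has a subsequence along which the following holds. For all Borel sets $F_M\subset[0,1)^k$, $M\ge1$, and all $\eta>0$,*
$$\lim_{M\to\infty}\limsup_{q\to\infty}\ \mathbb P_q\bigl(\Theta_n(x)\in F_M,\ f_M\ge\log K_M(F_M)+\eta M\bigr)=0 .$$

The sets $F_M$ need not be products. This will be essential in Section 4.

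*Proof.* **Step 1: a stationary process.** Let $\xi_n(x)$ be the $k$-tuple whose $i$-th entry is the base-$b_i$ digit of $x$ in the window $[n,n+1]$, or a blank if that window is empty. It takes values in a finite alphabet $\mathcal A$.

Pass to a subsequence along which the law of $(z_n,(\xi_{n+j}(x))_{j\ge0})$ converges weakly to a measure $\mathbb P$ on $Z\times\mathcal A^{\mathbb N}$. This measure is invariant under the product of the rotation and the shift, so its first marginal is $\mathfrak m$. Write $z$ for the first coordinate and $W_M$ for the first $M$ symbols of the second.

We claim that under $\mathbb P$ the mutual information satisfies
$$\operatorname{MI}(z;W_M)=o(M).\tag{3}$$
Let $\bar h=\lim H(W_M)/M$, where $H$ is Shannon entropy. Given $M$, choose a finite partition $\mathcal Q$ of $Z$ with $H(W_M\mid\mathcal Q)\le H(W_M\mid z)+1$. By invariance,
$$H(W_{mM})\le H\Bigl(\bigvee_{j<m}(\mathcal Q-jM\omega)\Bigr)+mH(W_M\mid\mathcal Q).$$
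The first term on the right is $o(m)$, because rotations have zero entropy. Thus $M\bar h\le H(W_M\mid z)+1$. It follows that $\operatorname{MI}(z;W_M)\le H(W_M)-M\bar h+1=o(M)$.

**Step 2: crowded tubes are unlikely.** Let $\delta=2^{-M}$. We may assume $F_M\ne\emptyset$. The word $W_M$ determines the first $\lfloor M\omega_i\rfloor$ digits of the $i$-th coordinate of $\Theta_n(x)$. So there is a function $Y$ of $W_M$, with values in the grid $\delta\mathbb Z^k\cap[0,1)^k$, such that
$$|Y-\Theta_n(x)|\le C_0\delta,\qquad Y_1=\delta\lfloor\{2^nx\}/\delta\rfloor .$$
Let $\pi$ be the law of $Y$ under $\mathbb P$.

Let $F^+$ be the set of grid points within $C_0\delta$ of $F_M$. Then $K_M(F^+)\le CK_M(F_M)$. Split $F^+$ into the sets
$$F^j=\{y\in F^+:2^{-j-1}<\pi(y)\le2^{-j}\},\qquad 0\le j<(k+1)M,$$
and a remainder, which has $\pi$-mass at most $\delta$.

Take $A=2C_0$ and $\tau=K_M(F^+)\delta^{-\eta/2}$. Let $\mathcal E$ be the set of pairs $(z,y)$ such that, for some $j$, we have $y\in F^j$ and $t_{F^j}(y,\lambda(z))\ge\tau$. For large $M$, Lemma 1 gives
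$$(\mathfrak m\otimes\pi)(\mathcal E)\le\sum_j2^{-j}\delta^c\,\#F^j\le2\delta^c .$$
The data-processing inequality for relative entropy, together with (3), now gives
$$\mathbb P((z,Y)\in\mathcal E)\le\frac{\operatorname{MI}(z;W_M)+1}{cM-1}\longrightarrow0 .$$

The function $t_{F^j}(y,\cdot)$ is upper semicontinuous, so $\mathcal E$ differs from its closure by a $\mathbb P$-null set. Hence $\limsup_q\mathbb P_q((z_n,Y)\in\mathcal E)$ also tends to $0$ as $M\to\infty$. The limiting probability that $Y$ lies in the remainder is at most $\delta$.

**Step 3: the remaining event.** It remains to bound the probability that
$$Y\in\bigcup_jF^j,\qquad (z_n,Y)\notin\mathcal E,\qquad f_M\ge\log K_M(F_M)+\eta M .\tag{4}$$
Fix $n$ and an interval $I$ of generation $n$. By (1), $I$ splits into at most $k$ intervals $I'$ on which $\Theta_n$ is affine with direction $\lambda(z_n)$. The difference of any two values of $Y$ on $I'$ lies within $A\delta$ of $\mathbb R\lambda(z_n)$. So if some $x\in I'$ satisfies (4) with $Y\in F^j$, then $Y$ takes fewer than $\tau$ values in $F^j$ on $I'$.

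For $x\in I$, the value $Y_1$ determines $I_{n+M}(x)$. The points of $I$ satisfying (4) therefore lie in at most $k(k+1)M\tau$ intervals of generation $n+M$. Each has mass at most $\mu_q(I)\delta^\eta/K_M(F_M)$. Summing over $I$ bounds the probability of (4) by $CM\delta^{\eta/2}$. ∎

## 4. Steering the digits in several bases

Fix $\ell\ge2$ and nonempty sets $\mathcal D_i\subset\Sigma_{b_i}^\ell$, $i\le k$, containing no constant word. Write $\#\mathcal D_i=b_i^{h_i\ell}$, and assume that
$$\alpha:=1-\sum_{i\le k}(1-h_i)>0 .$$

The *defect* of a base-$b_i$ word is the least number of letters left uncovered by non-overlapping occurrences of words from $\mathcal D_i$. Let $\operatorname{def}(x;n,n')$ be the maximum, over $i\le k$, of the defect of the base-$b_i$ digits of $x$ in the window $[n,n']$. It is at most $n'-n$, and it is subadditive over adjacent windows.

**Proposition 3.** *Let $0<\varepsilon<\alpha/2$. There is $T_0$ such that the following holds for all $T\ge T_0$ and $n\ge0$. Every dyadic interval of generation $n$ contains at least $2^{(\alpha-2\varepsilon)T}$ intervals $J$ of generation $n+T$ such that $\operatorname{def}(x;n,n+T)\le8\varepsilon T$ for all $x\in\bar J$.*

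*Proof.* Put
$$\beta=\frac{\varepsilon}{8\ell^2},\qquad\eta=\frac{\beta^2}{2k},\qquad\delta=2^{-L},\qquad N=\lceil\delta^{-(\alpha-\varepsilon)}\rceil ,$$
where $L$ is a large fixed integer. Constants are independent of $L$ unless indicated. Note that $2\le N\le2^L$ and $N\delta^\eta\ge1$.

**Step 1: good slopes.** Let $X_i$ be the set of numbers whose base-$b_i$ expansion is a concatenation of words from $\mathcal D_i$. Form $F$ by choosing one point of $\prod_iX_i$ in each cube of generation $L$ that meets this product. Counting words gives
$$C^{-1}\delta^{-(k-1+\alpha)}\le\#F\le C\delta^{-(k-1+\alpha)},\qquad K_L(F)\le C\delta^{-\alpha}.$$

Take $A=2\sqrt k$. Call $y\in F$ *light for $z$* if $t_F(y,\lambda(z))<K_L(F)\delta^{-\eta}$. Call $z$ *good* if at least half of $F$ is light for $z$. By Lemma 1, the points that are not good have measure at most $2\delta^c$.

Partition $\{0\}\times\mathbb T^{k-1}$ into equal half-open cubes, on each of which every coordinate of $\lambda$ varies by at most $\delta$. Their nonempty intersections with $Z$ are called *cells*. Cells have $\mathfrak m$-null boundary. A cell is *good* if it contains a good point, and *bad* otherwise. The bad cells have total measure at most $2\delta^c$.

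In each cell $\mathcal C$ choose a point $z_{\mathcal C}$, good if possible, and put $\lambda_{\mathcal C}=\lambda(z_{\mathcal C})$. Let $\mathcal C(n)$ be the cell containing $z_n$.

**Step 2: good states.** Put $L_i=\lceil L\omega_i\rceil$. Define the sets of *states* and of *labels* by
$$\mathcal S=\{0\}\times\prod_{i=2}^k\bigl(b_i^{-L_i}\mathbb Z\cap[0,1)\bigr),\qquad U=\delta\mathbb Z\cap[0,1).$$
Then $\delta^{1-k}\le\#\mathcal S\le C\delta^{1-k}$. We regard a state as a string of $\sum_{i\ge2}L_i\le kL$ digits, and use Hamming distance on these strings.

Let $I$ have generation $n$ and left endpoint $x_I$. Its state $s(I)$ is obtained by truncating the $i$-th coordinate of $\Theta_n(x_I)$ to $L_i$ digits. Its *children* are the intervals $I_u=x_I+2^{-n}[u,u+\delta)$, for $u\in U$. By (1), for $x\in\overline{I_u}$,
$$\Theta_n(x)\equiv s(I)+u\lambda_{\mathcal C(n)}+e\pmod{\mathbb Z^k},\qquad|e|_\infty\le3\delta .\tag{5}$$

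Fix a good cell $\mathcal C$. For $y\in F$ put $u(y)=\delta\lfloor y_1/\delta\rfloor$. Obtain $s(y)\in\mathcal S$ by reducing coordinates $2,\dots,k$ of $y-u(y)\lambda_{\mathcal C}$ modulo 1 and truncating them. Then
$$y=s(y)+u(y)\lambda_{\mathcal C}+e'-v,\qquad|e'|_\infty\le\delta,\quad v\in\{0,1\}^k .\tag{6}$$
Points with the same $s(y)$ and $v$ differ by a vector within $A\delta$ of $\mathbb R\lambda_{\mathcal C}$. So each state arises from at most $2^kK_L(F)\delta^{-\eta}$ points that are light for $z_{\mathcal C}$.

Call a state *rich* if it arises from at least $\#F/(4\#\mathcal S)$ light points. The rich states account for at least $\#F/4$ light points. Their proportion in $\mathcal S$ is therefore at least $C^{-1}\delta^\eta$. By (6), each pair $(s(y),u(y))$ arises from boundedly many $y$. Hence for a rich state $s$, the points with $s(y)=s$ have at least $C^{-1}\delta^{-\alpha}\ge N$ different labels $u(y)$.

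Call a state *good for $\mathcal C$* if it lies within Hamming distance $\beta L$ of a rich state, and *bad* otherwise.

We use the blowing-up inequality: in a product of $d$ probability spaces, two sets at Hamming distance at least $r$ have measures whose product is at most $e^{-r^2/d}$. It follows by applying both tails of the bounded differences inequality [18] to the distance from one of the sets. For large $L$, it bounds the proportion of bad states by
$$C\delta^{-\eta}e^{-2\eta L}\le\delta^\eta .\tag{7}$$

**Step 3: a selection rule.** For every cell $\mathcal C$ and state $s$, fix a set $U(\mathcal C,s)$ of exactly $N$ labels as follows. If $\mathcal C$ and $s$ are both good, choose a rich state $s'$ within distance $\beta L$ of $s$, and take $N$ labels $u(y)$ with $s(y)=s'$. Otherwise take any $N$ labels.

A *move* from an interval $I$ of generation $n$ goes to a child $I_u$ with $u\in U(\mathcal C(n),s(I))$. The move is *successful* if the cell and the state are both good. It is a *bad-state move* if the cell is good and the state is bad.

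We claim that after a successful move,
$$\operatorname{def}(x;n,n+L)\le\varepsilon L\qquad\text{for all }x\in\overline{I_u}.\tag{8}$$
Fix $i$, write $b=b_i$, and let $\theta$ be the $i$-th coordinate of $\Theta_n(x)$. By (5) and (6), there is $y_i\in X_i$ with
$$\theta\equiv y_i+\sum_{p'\in P}c_{p'}b^{-p'}+e''\pmod1,$$
where $\#P\le\beta L$, the $c_{p'}$ are integers with $|c_{p'}|\le b-1$, and $|e''|\le4\delta$.

The expansion of $y_i$ has no run of $2\ell$ equal digits. Hence for every $p\ge1$, the number $b^{p-1}y_i$ is at distance at least $b^{-2\ell-1}$ from $b^{-1}\mathbb Z$.

Suppose that $p\le L\omega_i-2\ell-4$ and that $P$ misses $[p,p+2\ell+1]$. Then the distance from $b^{p-1}(\theta-y_i)$ to $\mathbb Z$ is at most
$$b^{-2\ell-2}+4b^{-2\ell-5}<b^{-2\ell-1}.$$
So $\theta$ and $y_i$ have the same $p$-th digit. Their first $L_i$ digits thus differ in at most $(2\ell+2)\beta L+2\ell+5$ places.

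The digits of $x$ in the window $[n,n+L]$ form a prefix of the expansion of $\theta$, of length at most $L_i$. Each differing place spoils at most one word of $\mathcal D_i$. The defect is therefore at most $4\ell^2\beta L+O(\ell^2)\le\varepsilon L$. This proves (8).

**Step 4: bad-state moves are rare.** Starting from any dyadic interval $I$, make moves forever, choosing each uniformly among the $N$ possibilities. The limit point has a non-atomic law $\mu_I$. Each interval reachable in $j$ moves has mass $N^{-j}$.

*Claim.* For all large $R$, uniformly in $I$, the expected number of bad-state moves among the first $R$ moves is at most $2\varepsilon R$.

The idea is that frequent bad-state moves would confine $\Theta_n(x)$ to a set too small to allow $N$ choices per move.

For a cell $\mathcal C$, let $\Omega_{\mathcal C}\subset\mathbb T^k$ be the union of the closed cubes of side $6\delta$ centred at the points $s+u\lambda_{\mathcal C}$, where $s\in\mathcal S$ and $u\in U(\mathcal C,s)$. Let $\Omega'_{\mathcal C}$ be the same union over bad states only, and let it be empty if $\mathcal C$ is bad. The first union has at most $CN\delta^{1-k}$ cubes. By (7), the second has at most $CN\delta^{1-k+\eta}$.

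Let $D_{n,j}$ be the diagonal matrix with entries $b_i^{\lfloor(n+jL)\omega_i\rfloor-\lfloor n\omega_i\rfloor}$. These entries lie within a factor $b_k$ of $2^{jL}$, and $\Theta_{n+jL}(x)\equiv D_{n,j}\Theta_n(x)$.

Let $M=mL$ and $B\subset\{0,\dots,m-1\}$. Let $F(n,B)$ be the set of $\theta\in[0,1)^k$ such that, modulo $\mathbb Z^k$,
$$D_{n,j}\theta\in\Omega_{\mathcal C(n+jL)}\quad(0\le j<m),\qquad D_{n,j}\theta\in\Omega'_{\mathcal C(n+jL)}\quad(j\in B).$$
Let $F_M$ be the union of the sets $F(n,B)$ over all $n\ge0$ and all $B$ with $\#B\ge\varepsilon m$. By (5), if at least $\varepsilon m$ of the $m$ moves starting at generation $n$ are bad-state moves, then the limit point satisfies $\Theta_n(x)\in F_M$.

We now estimate $K_M(F_M)$. The matrix $D_{n,j}$ maps a cube of generation $jL$ to a box whose sides are comparable to $1$. So inside such a cube, $F(n,B)$ meets at most
$$C_1N\delta^{1-k}\,\delta^{\eta\mathbf 1_B(j)}$$
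cubes of generation $(j+1)L$, where $C_1\ge1$ depends only on $k$.

Split a cube of arbitrary generation $g\le M$ into at most $2^{kL}$ cubes of generation $L\lceil g/L\rceil$, and multiply the preceding bounds. Every factor $C_1N\delta^{\eta\mathbf 1_B(j)}$ is at least $1$, so
$$K_M(F(n,B))\le2^{kL}(C_1N)^m\delta^{\eta\#B}.$$

The data $(D_{n,j},\mathcal C(n+jL))_{j<m}$ are determined by the position of each $\{n\omega_i\}$ relative to $O_L(m)$ fixed points of the circle. So these data take only $O_L(m^k)$ values as $n$ varies. There are at most $2^m$ sets $B$. We take $L$ so large that $2C_1\le2^{\eta\varepsilon L/4}$. Then for large $m$,
$$K_M(F_M)\le O_L(m^k)\,(2C_1N)^m\,2^{-\eta\varepsilon M}\le N^m2^{-\eta\varepsilon M/2}.\tag{9}$$

Suppose the claim fails for intervals $I^q$ of generations $n_q$ and numbers $R_q\to\infty$. Apply Proposition 2 to the sampling sequence $(\mu_{I^q},n_q,R_qL)$, taking $F_M$ empty when $L\nmid M$. If $n\equiv n_q\pmod L$, then almost surely $f_M=m\log N$. By (9), this is at least $\log K_M(F_M)+\eta\varepsilon M/2$.

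Let $p_{q,m}$ be the $\mathbb P_q$-probability that $n\equiv n_q\pmod L$ and that at least $\varepsilon m$ of the $m$ moves starting at generation $n$ are bad-state moves. Along a subsequence, Proposition 2 gives $\lim_m\limsup_qp_{q,m}=0$.

Averaging over blocks of $m$ consecutive moves, the expected proportion of bad-state moves among the first $R_q$ is at most
$$\varepsilon+Lp_{q,m}+m/R_q .$$
For a fixed large $m$ and all large $q$ in the subsequence, this is less than $2\varepsilon$. This contradiction proves the claim.

**Step 5: conclusion.** By unique ergodicity, for large $R$, at most $3\delta^cRL$ of any $RL$ consecutive points $z_n$ lie in bad cells. For large $L$ this is at most $\varepsilon R$. So the expected number of unsuccessful moves among the first $R$ is at most $3\varepsilon R$. By Markov's inequality, at least half of the $N^R$ paths have at most $6\varepsilon R$ unsuccessful moves.

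Take $R=\lfloor T/L\rfloor$. In the last interval of each such path, choose one interval $J$ of generation $n+T$. By (8), every $x\in\bar J$ satisfies
$$\operatorname{def}(x;n,n+T)\le\varepsilon RL+6\varepsilon RL+L\le8\varepsilon T$$
for large $T$. The number of intervals $J$ is at least $N^R/2\ge2^{(\alpha-2\varepsilon)T}$. ∎

## 5. Proof of Theorem B

**Proposition 4.** *For every $\varepsilon>0$ there is $T_0$ such that the following holds for all $T\ge T_0$, all $n\ge0$, and all $\nu\in\mathcal M$ with $\Delta(\nu)\le1$. Every dyadic interval of generation $n$ contains at least*
$$\max\bigl(2,\,2^{(1-\Delta(\nu)-\varepsilon)T}\bigr)$$
*intervals $J$ of generation $n+T$ such that $\|E(x;n,n+T)-\nu\|\le\varepsilon$ for all $x\in\bar J$.*

*Proof.* The pairs $(\nu,\Delta(\nu))$ form a totally bounded subset of $\mathcal M\times[0,1]$. By taking a finite $\varepsilon/2$-net in this subset, we may allow $T_0$ to depend on $\nu$. Assume $\varepsilon<1$.

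Choose $k\ge2$ and $r$ so that bases beyond $b_k$ and words longer than $r$ contribute at most $\varepsilon/2$ to the metric. Put $\tau=\varepsilon/4$. Let $\nu'_i$ be $(1-\tau)\nu_{b_i}$ plus $\tau$ times the uniform measure. Since entropy is affine,
$$1-h(\nu'_i)=(1-\tau)(1-h(\nu_{b_i})),\qquad\text{so}\quad h(\nu_i')\ge\tau .$$

Consider the stationary Markov measure of order $r$ that agrees with $\nu_i'$ on words of length $r+1$. It has full support, so it is ergodic, and its normalized entropy is at least $h(\nu_i')$. Apply the ergodic theorem and the Shannon–McMillan theorem to it. For a large $\ell\ge r/\tau$ we obtain sets $\mathcal D_i$ of non-constant words of length $\ell$ with two properties:

* $h_i\ge h(\nu'_i)-\tau/(2k)$;
* in every word of $\mathcal D_i$, the number of occurrences of each $w$ with $|w|\le r$ is within $\tau\ell$ of $\nu_i'[w]\ell$.

For these sets,
$$\alpha\ge1-(1-\tau)\Delta(\nu)-\tau/2\ge\max\bigl(\tau/2,\ 1-\Delta(\nu)-\tau/2\bigr).$$
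Apply Proposition 3 with $\tau\omega_k/16$ in place of $\varepsilon$. For large $T$ it gives the required number of intervals $J$.

For $x\in\bar J$ and $i\le k$, words of $\mathcal D_i$ cover all but a proportion $\tau$ of the window in base $b_i$. Occurrences of $w$ that start in such a word and overhang its end contribute a proportion at most $r/\ell\le\tau$. Hence $|E_{b_i}(x;n,n+T)[w]-\nu_i'[w]|\le3\tau$ for $|w|\le r$. The distance from $\nu_{b_i}[w]$ is then at most $4\tau=\varepsilon$. The weights in the metric sum to at most $\frac12$, so $\|E(x;n,n+T)-\nu\|\le\varepsilon$. ∎

*Proof of Theorem B.* Since $V$ is compact and connected, for every $p$ there is a finite chain in $V$ with steps at most $1/p$ that starts and ends at a fixed point, is $1/p$-dense, and visits a point where $\Delta\le\inf_V\Delta+1/p$. Concatenating these chains gives a sequence $\rho^q\in V$ whose limit set is $V$, with
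$$\|\rho^{q+1}-\rho^q\|\to0,\qquad\liminf_q\Delta(\rho^q)=\inf_V\Delta .$$
Put $\nu^j=\rho^q$ for $q!\le j<(q+1)!$, and put $t_j=j(j+1)/2$.

There are $\varepsilon_j\to0$ such that the conclusion of Proposition 4 holds with $T=j$ and $\varepsilon=\varepsilon_j$. For small $j$ take $\varepsilon_j=1$, for which it is trivial.

Start from $[0,1)$. Inside each chosen interval of generation $t_{j-1}$, choose exactly
$$N_j=\max\bigl(2,\lceil2^{(1-\Delta(\nu^j)-\varepsilon_j)j}\rceil\bigr)$$
intervals of generation $t_j$, as given by Proposition 4 for $\nu^j$. Let $X$ be the set of points that lie in the closures of a nested sequence of chosen intervals. It is compact and uncountable.

For $x\in X$ we have $\|E(x;t_{j-1},t_j)-\nu^j\|\to0$. In base $b$ the $j$-th window has $j\log_b2+O(1)$ positions, and $t_{j+1}/t_j\to1$. Hence
$$\Bigl\|E(x;0,n)-\frac1{t_j}\sum_{i\le j}i\,\nu^i\Bigr\|\to0\qquad(t_j\le n<t_{j+1}).$$
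If $q!\le j<(q+1)!$, the indices $i<(q-1)!$ carry weight $O(q^{-2})$ in this average. All other $\nu^i$ equal $\rho^{q-1}$ or $\rho^q$. So the average is within $o(1)$ of $\rho^q$, and $V(x)=V$.

Give each chosen interval of generation $t_j$ mass $(N_1\cdots N_j)^{-1}$. A ball of radius between $2^{-t_{j+1}}$ and $2^{-t_j}$ meets boundedly many such intervals. So the lower and upper local dimensions of the resulting measure on $X$ are at least the lower and upper limits, respectively, of
$$\frac1{t_j}\sum_{i\le j}\log N_i\ \ge\ 1-\frac1{t_j}\sum_{i\le j}i\,\Delta(\nu^i)-o(1).$$
The lower limit is at least $1-\sup_V\Delta$. Taking $j=(q+1)!-1$ shows that the upper limit is at least $1-\inf_V\Delta$. The mass distribution principles for Hausdorff and packing dimension [10, Proposition 2.3] finish the proof. ∎

## 6. Proof of Theorem C

**Proposition 5.** *Let $\nu$ be an ergodic tuple and let $\varepsilon_0>0$. There is an open neighbourhood $\mathcal U$ of $\nu$ such that, for all large $T$, the set $\{x:E(x;0,T)\in\mathcal U\}$ meets at most $2^{((1-\Delta(\nu))_++\varepsilon_0)T}$ intervals of generation $T$.*

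*Proof.* Choose $k\ge2$ with
$$\alpha:=\Bigl(1-\sum_{i\le k}(1-h(\nu_{b_i}))\Bigr)_+\le(1-\Delta(\nu))_++\varepsilon_0/2 .$$
In this proof $C$ depends only on $k$. Let $\varepsilon>0$ be small. The Shannon–McMillan theorem gives $\ell\ge1/\varepsilon$ and sets $\mathcal D_i\subset\Sigma_{b_i}^\ell$ with
$$\#\mathcal D_i\le b_i^{(h(\nu_{b_i})+\varepsilon)\ell},\qquad\nu_{b_i}[\mathcal D_i]>1-\varepsilon^2 .$$
Let $\mathcal U=\{\mu:\mu_{b_i}[\mathcal D_i]>1-\varepsilon^2\text{ for all }i\le k\}$.

Call a position in a base-$b_i$ expansion *atypical* if the word of length $\ell$ starting there is not in $\mathcal D_i$. Let $F_M$ be the set of $\theta\in[0,1)^k$ such that each $\theta_i$ has at most $\varepsilon M$ atypical positions $p\le M\omega_i$.

Suppose $\theta\in F_M$ lies in a given cube of generation $g\le M$. There are at most two choices for the first $\lfloor g\omega_i\rfloor$ digits of $\theta_i$. Some residue class modulo $\ell$ contains at most $\varepsilon M/\ell$ of the atypical positions. Cut the remaining digits, up to position $\lfloor M\omega_i\rfloor$, into words starting in that class. Specifying the class, the set of atypical words, and then the contents of all words, leaves at most
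$$O_\ell(1)\,2^{M/\ell}\,b_i^{\varepsilon M}\,2^{(h(\nu_{b_i})+\varepsilon)(M-g)}$$
possibilities. Multiplying over $i$ gives $\log K_M(F_M)\le(\alpha+C\varepsilon)M$ for large $M$.

Let $N(T)$ be the number of intervals in the statement. We may assume it is nonzero infinitely often. Choose $T_q$ along which $\log N(T)/T$ tends to its upper limit $\gamma$. In each of the $N(T_q)$ intervals choose one point with $E(x;0,T_q)\in\mathcal U$, and let $\mu_q$ be uniform on these points. Apply Proposition 2 to $(\mu_q,0,T_q)$.

In base $b_i$, a chosen point $x$ has at most $\varepsilon^2T_q+M+1$ atypical positions up to $(T_q+M)\omega_i$. Each position of $x$ appears among the first $\lfloor M\omega_i\rfloor$ positions of $\Theta_n(x)_i$ for at most $M$ values of $n$. Markov's inequality gives $\limsup_q\mathbb P_q(\Theta_n(x)\notin F_M)\le k\varepsilon$. After increasing $C$, Proposition 2 therefore gives, for large $M$,
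$$\limsup_q\mathbb P_q\bigl(f_M>(\alpha+C\varepsilon)M\bigr)\le(k+1)\varepsilon .$$

An interval of generation $n$ has $2^M$ subintervals of generation $n+M$. So $\mathbb P_q(f_M>M+t)\le2^{-t}$, and $\mathbb E_q(f_M-M)_+\le2$. Hence
$$\limsup_q\mathbb E_qf_M\le(\alpha+C\varepsilon)M+2 .$$

On the other hand, let $H_n$ be the entropy of $\mu_q$ on the intervals of generation $n$. Then $H_n\le n$, and $H_n=\log N(T_q)$ for $n\ge T_q$. So
$$\mathbb E_qf_M=\frac1{T_q}\sum_{n<T_q}(H_{n+M}-H_n)\ge\frac M{T_q}\bigl(\log N(T_q)-M\bigr)\longrightarrow M\gamma .$$
Letting $M\to\infty$ gives $\gamma\le\alpha+C\varepsilon$. Choose $\varepsilon$ with $C\varepsilon<\varepsilon_0/2$. ∎

*Proof of Theorem C.* Fix $\varepsilon_0>0$ and put $s=(1-d)_++\varepsilon_0$. Cover $\mathcal M_d$ by countably many neighbourhoods $\mathcal U$ from Proposition 5.

If $V(x)$ meets $\mathcal M_d$, then for one of these neighbourhoods $E(x;0,T)\in\mathcal U$ for infinitely many $T$. For each $\mathcal U$, the covers in Proposition 5 show that such $x$ form a set of Hausdorff dimension at most $s$.

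If $V(x)\subset\mathcal M_d$, then finitely many of the neighbourhoods cover $V(x)$. Their union contains $E(x;0,T)$ for all $T\ge T_0$, for some $T_0$. For each finite family and each $T_0$, such $x$ form a set of upper box dimension at most $s$. There are countably many choices, so the packing dimension is at most $s$.

Let $\varepsilon_0\to0$. For the last assertion, apply the first bound with $d=\Delta(\nu)$ for each $\nu\in V$, and the second with $d=\inf_V\Delta$. ∎

## 7. Proof of Theorem A

We first recall how the two dimensions depend on limit measures (compare [17]):
$$\dim^b(x)=\inf_{\nu\in V(x)}h(\nu_b),\qquad\operatorname{Dim}^b(x)=\max_{\nu\in V(x)}h(\nu_b).\tag{10}$$
To see this, note that the $b$-th projection $V_b$ of $V(x)$ is the set of limit measures of $x^{(b)}$. The normalized $r$-block entropy $H_r$ is continuous. So the lower and upper limits of $H_{b,r}(x,n)$ are $\min_{V_b}H_r$ and $\max_{V_b}H_r$. On invariant measures, $H_r$ decreases to $h$. The first formula follows by exchanging infima. The second follows because the compact sets $\{\mu\in V_b:H_r(\mu)\ge\operatorname{Dim}^b(x)\}$ are nonempty and nested.

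**Part 2.** Let $\nu_{b,s}$ be $s$ times the uniform measure on $\Sigma_b^{\mathbb N}$ plus $1-s$ times the point mass at $000\ldots$. Then $h(\nu_{b,s})=s$.

For $c\in\mathcal B$, consider the segment of tuples with $\nu_b=\nu_{b,S_b}$ for $b\ne c$, and with $\nu_c=\nu_{c,s}$ for some $s\in[s_c,S_c]$. These segments share an endpoint, and their diameters tend to $0$. Their union $V$ is therefore compact and connected. Moreover,
$$\sup_V\Delta=1-d_*\le1,\qquad\inf_V\Delta=1-d^*.$$
By (10), every $x\in G(V)$ has the prescribed dimensions. Theorem B gives the result.

**Part 1.** Take $S_b=1$ for all $b$ in part 2. Then $d_*=\inf_bs_b$ and $d^*=1$. The matching upper bound on Hausdorff dimension is the known one-base bound $\dim_H\{x:\dim^b(x)\le s\}\le s$. By (10), it follows from Bowen's theorem [6] that the points having a limit measure of normalized entropy at most $t$ form a set of Hausdorff dimension at most $t$.

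**Part 3.** For this $V$, the sequence $\rho^q$ in Section 5 can be taken computable. In round $p$, walk out and back along each of the first $p$ segments, using $p$ equal steps each way.

Construct nested dyadic intervals $J_j$ of generation $t_j$, starting from $J_0=[0,1)$. Among the $2^j$ candidates $J\subset J_{j-1}$, choose one that minimizes, to within $1/j$, the quantity
$$\sup_{x\in\bar J}\|E(x;t_{j-1},t_j)-\nu^j\| .$$
This quantity is computable. To any given precision it depends on finitely many digits in finitely many bases, and these digits are constant on the pieces of an explicit finite partition of $\bar J$.

By Proposition 4, the chosen value is at most $\varepsilon_j+1/j$. The algorithm does not need to know $\varepsilon_j$. The common point $x$ of the closures $\bar J_j$ is computable, and the argument of Section 5 gives $V(x)=V$. ∎

## References

1. K. Athreya, J. Hitchcock, J. Lutz, E. Mayordomo, *Effective strong dimension in algorithmic information and computational complexity*, SIAM J. Comput. 37 (2007).
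2. T. Austin, *A new dynamical proof of the Shmerkin–Wu theorem*, J. Mod. Dyn. 18 (2022).
3. V. Becher, Y. Bugeaud, S. Lew Deveali, *Normal numbers to multiplicatively independent bases in Cantor sets of Hausdorff dimension zero*, arXiv:2612.09007.
4. V. Becher, Y. Bugeaud, T. Slaman, *On simply normal numbers to different bases*, Math. Ann. 364 (2016).
5. C. Bourke, J. Hitchcock, N. Vinodchandran, *Entropy rates and finite-state dimension*, Theoret. Comput. Sci. 349 (2005).
6. R. Bowen, *Topological entropy for noncompact sets*, Trans. Amer. Math. Soc. 184 (1973).
7. C. Colebrook, *The Hausdorff dimension of certain sets of nonnormal numbers*, Michigan Math. J. 17 (1970).
8. E. Corso, P. Shmerkin, *Dynamical self-similarity, $L^q$-dimensions and Furstenberg slicing in $\mathbb R^d$*, arXiv:2409.04608.
9. J. Dai, J. Lathrop, J. Lutz, E. Mayordomo, *Finite-state dimension*, Theoret. Comput. Sci. 310 (2004).
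10. K. Falconer, *Techniques in Fractal Geometry*, Wiley, 1997.
11. H. Furstenberg, *Intersections of Cantor sets and transversality of semigroups*, in Problems in Analysis, Princeton, 1970.
12. S. Gan, S. Guo, H. Wang, *A restricted projection problem for fractal sets in $\mathbb R^n$*, Camb. J. Math. 12 (2024); arXiv:2211.09508.
13. M. Hochman, *Dense $\times b$-orbits from $\times a$-invariant sets and measures, in zero entropy*, arXiv:2609.21481.
14. M. Hochman, P. Shmerkin, *Equidistribution from fractal measures*, Invent. Math. 202 (2015).
15. B. Host, *Nombres normaux, entropie, translations*, Israel J. Math. 91 (1995).
16. J. Lutz, E. Mayordomo, *Computing absolutely normal numbers in nearly linear time*, arXiv:1611.05911.
17. J. Lutz, S. Nandakumar, S. Pulari, *A Weyl criterion for finite-state dimension and applications*, arXiv:2111.04030.
18. C. McDiarmid, *On the method of bounded differences*, in Surveys in Combinatorics, Cambridge, 1989.
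19. C. G. Moreira, J.-C. Yoccoz, *Stable intersections of regular Cantor sets with large Hausdorff dimensions*, Ann. of Math. 154 (2001).
20. S. Nandakumar, S. Pulari, *Real numbers equally compressible in every base*, arXiv:2208.06340.
21. A. Pollington, *The Hausdorff dimension of a set of normal numbers*, Pacific J. Math. 95 (1981).
22. W. M. Schmidt, *Über die Normalität von Zahlen zu verschiedenen Basen*, Acta Arith. 7 (1961/62).
23. P. Shmerkin, *On Furstenberg's intersection conjecture, self-similar measures, and the $L^q$ norms of convolutions*, Ann. of Math. 189 (2019).
24. F. Temur, *Simultaneously small continued fraction entropy and base $b$ entropy*, arXiv:2609.16362.
25. M. Wu, *A proof of Furstenberg's conjecture on the intersections of $\times p$- and $\times q$-invariant sets*, Ann. of Math. 189 (2019).
26. H. Yu, *An improvement on Furstenberg's intersection problem*, Trans. Amer. Math. Soc. 374 (2021).
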